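\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title[The non-abelian anyon gas]{The ground state energy of the almost bosonic non-abelian anyon gas}
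\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $SU(n)_k$ anyons are the standard family of planar particles with non-abelian statistics. We prove that the ground state energy per unit area of the ideal gas of such particles, in the thermodynamic limit at density $\rho$, is $4\pi(1-1/n)\rho^2/k$, with a relative error $O(k^{-1/10})$ at large level $k$. The upper bound carries the average field approximation over to matrix-valued statistics. It uses a condensate whose colour winds in space so as to screen its own gauge field. The matching lower bound comes from a chiral two-body estimate. We also show that the density of ground states is uniform on scales far below the magnetic length, in contrast with the vortex lattices expected for abelian anyons.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

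Exchanges of identical particles in the plane act on the wave function through a unitary representation of the braid group. If the exchange operators do not commute, one speaks of non-abelian anyons. The basic examples are the $SU(n)_k$ anyons of Chern--Simons theory, whose braid matrices are those of Jones and Wenzl~\cite{Jon,Wen}. Models of this type are candidates for the quasi-particles of several quantum Hall states (see~\cite{NSSFD} for a review). Most of the literature keeps these particles pinned. When they are free to move, the first quantity to compute is the ground state energy of the ideal gas. Lundholm and Qvarfordt~\cite{LQ} proved that it is of the order of the squared density. Their lower bound depends on the eigenvalues of pair exchanges, and their upper bound does not depend on the statistics at all. Some exact states in a harmonic trap are also known~\cite{DTT}. To our knowledge, the energy in the thermodynamic limit has not been determined, even asymptotically, for any non-abelian gas.

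More is known about abelian anyons close to bosons. Lundholm and Rougerie~\cite{LR} showed that $N$ extended anyons with statistics parameter of order $1/N$ behave as a Bose condensate in a self-generated magnetic field, the \emph{average field}. Smaller flux radii were reached in~\cite{Gir,Vis}, trial states for point-like anyons were analyzed in~\cite{AGL}, and the dynamics in~\cite{GL}. At large total flux the effective functional obeys a local density approximation with an implicit constant~\cite{CLR}, and its minimizers appear to form vortex lattices~\cite{CDLR,AEGGLN,KLNORS,Le}. In this paper we apply the idea of~\cite{LR} to $SU(n)_k$ anyons with $k$ large. We obtain the energy of the infinite gas to leading order, with an explicit constant.

\subsection{The model}

Fix integers $n\ge2$ and $k\ge1$, and set
$$
\kappa=k+n,\qquad \alpha=\frac1\kappa,\qquad q=e^{i\pi\alpha},\qquad [d]=\frac{\sin(\pi\alpha d)}{\sin(\pi\alpha)} .
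$$
All Young diagrams $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ have at most $n$ rows. We call $\lambda$ \emph{admissible} if $\lambda_1-\lambda_n\le k$. A standard tableau $T$ with $N$ boxes is a chain of diagrams $\emptyset=\lambda^0\subset\lambda^1\subset\dots\subset\lambda^N$, each with one more box than the previous one. It is admissible if all the $\lambda^m$ are. The fusion space $\cH_\lambda$ of $N$ anyons with total charge $\lambda$ has an orthonormal basis $(e_T)$ indexed by the admissible tableaux with $\lambda^N=\lambda$.

The content of a box is its column index minus its row index. Given $T$ and $1\le m<N$, let $d$ be the content of box $m+1$ minus that of box $m$, and let $T'$ be obtained by exchanging these two boxes. By~\cite{Wen}, the formula
\begin{equation}\label{eq:sigma}
\sigma_m e_T=q^{-1/n}\left(\frac{q^d}{[d]}\,e_T+\sqrt{1-[d]^{-2}}\;e_{T'}\right)
\end{equation}
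defines a unitary representation of the braid group $B_N$ on $\cH_\lambda$. The second coefficient vanishes unless $T'$ is an admissible standard tableau. The only possible eigenvalues of $\sigma_m$ are $e^{i\pi a}$ and $e^{i\pi a'}$, where
\begin{equation}\label{eq:a}
a=\alpha\Big(1-\frac1n\Big),\qquad a'=1-\alpha\Big(1+\frac1n\Big).
\end{equation}
These are the $SU(n)_k$ anyons in the fundamental representation. For $n=2$ they are the spin-$\frac12$ anyons of the Jones polynomial.

Let $\cX_N$ be the set of configurations $Z=(z_1,\dots,z_N)$ of distinct points $z_j=(x_j,y_j)\in\R^2$. We call $y_j$ the \emph{height} of particle $j$. Along a generic path in $\cX_N$ the order of the heights changes by finitely many adjacent transpositions. When the $m$-th lowest particle overtakes the next one, we apply $\sigma_m$ if it passes on the right and $\sigma_m^{-1}$ if it passes on the left. This rule is the parallel transport of a flat Hermitian bundle with fibre $\cH_\lambda$ over the space of unordered configurations. We write
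$$
U(Z,Z')
$$
for the transport from $Z'$ to $Z$ along the straight segment, whenever this segment lies in $\cX_N$.

A wave function is a section $\Psi$ of the bundle, which we view as a function of $Z$ invariant under relabeling. With $\nabla_j$ the covariant gradient in $z_j$, its energy is
$$
\cE[\Psi]=\sum_{j=1}^N\int|\nabla_j\Psi|^2\,dZ .
$$
The form domain is the closure of the smooth sections with compact support in $\cX_N\cap\big((0,1)^2\big)^N$. This gives the Friedrichs extension with Dirichlet walls, the usual definition of ideal anyons~\cite{LQ}. The ground state energy is
$$
E(N,\lambda)=\inf\Big\{\cE[\Psi]:\int|\Psi|^2=1\Big\}.
$$
In a square $Q$ it is $E(N,\lambda)/|Q|$, so the energy per unit area at density $\rho$ is $\rho^2E(N,\lambda)/N^2$.

\subsection{Average field approximation}\label{sec:af}

This subsection is motivation only. As $k\to\infty$ the matrices~\eqref{eq:sigma} tend to the transpositions $s_m$, and the particles become bosons with a colour in $\C^n$. To first order,
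\begin{equation}\label{eq:tau}
\sigma_m^{\pm1}\approx\tau_m^\pm:=s_m\exp\big(\pm i\pi\alpha(s_m-1/n)\big).
\end{equation}
A rising particle therefore receives a small colour rotation from each particle whose height it crosses. Suppose that these form a condensate with density $\rho(z)$ and unit colour vector $v(z)$. Replacing the sum of the rotations by its mean produces the covariant gradient $(\partial_x,\partial_y-iA)$, where
\begin{equation}\label{eq:af}
A(x,y)=\pi\alpha\int_\R\sgn(x-x')\,\rho(x',y)\Big(vv^*-\frac1n\Big)(x',y)\,dx' .
\end{equation}
The curvature is $\partial_xA=2\pi\alpha\rho\,(vv^*-1/n)$. This is the Gauss law of non-abelian Chern--Simons theory~\cite{DJPT,BJP} in an axial gauge. For $u=\sqrt\rho\,v$ one is led to the functional
\begin{equation}\label{eq:func}
\int_{\R^2}|\partial_xu|^2+|(\partial_y-iA)u|^2+2\pi a|u|^4\ \ge\ 4\pi a\int_{\R^2}|u|^4 .
\end{equation}
The quartic term on the left is the cost of vanishing like $|z_j-z_l|^a$ at collisions, as in the abelian case~\cite{AGL}. The inequality follows by completing the square as in~\cite{JP}.

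\subsection{Abelian versus non-abelian average fields}

We follow~\cite{LR} in replacing the statistical interaction by the field of a condensate, in discarding the diagonal part of its square, and in using the diamagnetic inequality for lower bounds. There are three main differences.
\begin{itemize}
\item The space $\cH_\lambda$ is not a tensor product, so $u^{\otimes N}$ is not a state of the model. Moreover,~\eqref{eq:tau} fails when the particles below a given height carry a charge of order $k$. Our condensate is colour neutral on every horizontal line, which keeps these charges of order $\sqrt N$.
\item The statistics is not given by an explicit vector potential that could be smeared over discs. We smear the wave function instead, using the exact parallel transport.
\item In the abelian case, equality in the analogue of~\eqref{eq:func} is incompatible with a constant density. Here it is not, because constant matrices can have a non-zero commutator. Homogeneous classical solutions of this kind were found in relativistic Chern--Simons theory by Kumar, Roychowdhury and Stratiev~\cite{KRS}. We give the version that we need in Appendix~\ref{app}.
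\end{itemize}

\subsection{Main results}

Throughout the paper, $C$ and $k_0$ denote constants that depend only on $n$.

\begin{theorem}[\textbf{Energy of the $SU(n)_k$ anyon gas}]\label{thm:main}\mbox{}\\
Let $n\ge2$, $k\ge1$, and for each $N$ let $\lambda^{(N)}$ be an admissible diagram with $N$ boxes. The limit
$$
e(n,k)=\lim_{N\to\infty}\frac{E(N,\lambda^{(N)})}{N^2}
$$
exists and does not depend on the choice of the $\lambda^{(N)}$. For $k\ge k_0$,
\begin{equation}\label{eq:main}
1-Ck^{-1/5}\ \le\ \frac{e(n,k)}{4\pi a}\ \le\ 1+Ck^{-1/10},\qquad a=\frac{n-1}{n(k+n)} .
\end{equation}
\end{theorem}

In particular $e(2,k)\sim2\pi/k$. The natural length of the average field is the magnetic length, that is, the side of a square containing about $k$ particles. The next result shows that the density has no modulation of order one at this scale, nor at much smaller ones.

\begin{theorem}[\textbf{Uniformity of the density}]\label{thm:density}\mbox{}\\
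Let $k\ge k_0$ and let $\Psi_N$ be normalized states with $\cE[\Psi_N]/N^2\to e(n,k)$. Divide the unit square into $P=P(N)$ congruent squares $c$, with $\bar N:=N/P\ge k^{1/4}$, and let $N_c(Z)$ be the number of particles in $c$. Then
$$
\limsup_{N\to\infty}\ \frac1P\sum_c\int\Big(\frac{N_c(Z)}{\bar N}-1\Big)^2|\Psi_N(Z)|^2\,dZ\le Ck^{-1/10}.
$$
\end{theorem}

\begin{remark}[The range of validity]\mbox{}\\
The thermodynamic limit is taken first, at fixed statistics, and the anyons are point-like. The exponents in~\eqref{eq:main} are not expected to be optimal. The theorem gives no value for small levels, such as those related to Ising and Fibonacci anyons. \hfill$\Diamond$
\end{remark}

Section~\ref{sec:ham} contains estimates on the braid matrices and on colliding pairs, followed by the lower bound. In Section~\ref{sec:lim} we construct a trial state with about $k^{6/5}$ particles, estimate its energy, and pass to the thermodynamic limit. The condensate itself is constructed in Appendix~\ref{app}.

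\section{The non-abelian anyon Hamiltonian}\label{sec:ham}

From now on $k\ge k_0$ is large, except in Lemma~\ref{lem:glue}.

\subsection{Operator bounds for the braid matrices}

We first place the fusion spaces inside a tensor product. Schur--Weyl duality gives
$$
(\C^n)^{\otimes N}=\bigoplus_\lambda S_\lambda\otimes V_\lambda ,
$$
where $S_\lambda$ and $V_\lambda$ are the irreducible representations of the symmetric group and of $U(n)$. The space $S_\lambda$ has an orthonormal basis $(e_T)$ indexed by all standard tableaux of shape $\lambda$. In this basis the transposition of the factors $m$ and $m+1$ has Young's orthogonal form (see e.g.~\cite{OV})
\begin{equation}\label{eq:young}
s_me_T=\frac1d\,e_T+\sqrt{1-d^{-2}}\;e_{T'} .
\end{equation}
On $e_T\otimes V_\lambda$, the first $m$ factors transform under $U(n)$ with highest weight $\lambda^m$. We can thus identify
$$
\cF_N:=\bigoplus_{\lambda\text{ admissible}}\cH_\lambda\otimes V_\lambda
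$$
with the subspace of $(\C^n)^{\otimes N}$ spanned by the admissible tableaux. Let $\Pi$ be the orthogonal projector onto it. The braid group acts on $\cF_N$ by $\sigma_m\otimes1$, which we still denote by $\sigma_m$.

Let $\Lambda_m$ be the operator equal to $\lambda^m_1-\lambda^m_n$ on $e_T\otimes V_\lambda$. It acts only on the first $m$ factors and commutes with $s_l$ and $\sigma_l$ for $l\ne m$. The $\Lambda_m$ commute with each other, and $0\le\Lambda_m\le\Lambda_{m-1}+1$.

\begin{lemma}[\textbf{Expansion of the braid matrices}]\label{lem:exp}\mbox{}\\
Let $\tau^\pm_m$ be as in~\eqref{eq:tau}. For all $w\in(\C^n)^{\otimes N}$,
$$
\big|(\sigma_m^{\pm1}\Pi-\Pi\tau_m^\pm)w\big|\le C\,|\gamma(\Lambda_{m-1})w|,\qquad \gamma(\Lambda):=\alpha^2(\Lambda+n)+\alpha^4(\Lambda+n)^4 .
$$
\end{lemma}

\begin{proof}
All the operators commute with $\Lambda_{m-1}$, so we may assume that $\Lambda_{m-1}w=\Lambda w$. If $\Lambda+n>\kappa/2$, the trivial bound $2|w|$ is enough.

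Otherwise $|d|\le\Lambda+n-1\le\kappa/2$ and $\Lambda+1\le k$. Hence $T$ and $T'$, if the latter is standard, are either both admissible or both inadmissible. In the second case both terms vanish on the corresponding block. In the first case we use
$$
\frac{q^d}{[d]}=\sin(\pi\alpha)\big(\cot(\pi\alpha d)+i\big)=\frac1d+i\pi\alpha+O(\alpha^2|d|),\qquad [d]^{-2}=d^{-2}+O(\alpha^2).
$$
The square roots in~\eqref{eq:sigma} and~\eqref{eq:young} both vanish if $|d|=1$, and they differ by $O(\alpha^2)$ if $|d|\ge2$. So, on each block,
$$
\sigma_m=q^{-1/n}(s_m+i\pi\alpha)+O(\alpha^2|d|)=\tau_m^++O(\alpha^2|d|).
$$
Taking adjoints gives the statement for $\sigma_m^{-1}$.
\end{proof}

\begin{lemma}[\textbf{Size of the partial charges}]\label{lem:charge}\mbox{}\\
For $m\le N$ and $1\le p\le8$ we have $n^{-N}\Tr\Lambda_m^p\le CN^{p/2}$. Consequently
\begin{equation}\label{eq:Pi}
n^{-N}\Tr(1-\Pi)\le CN^3k^{-4}.
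\end{equation}
\end{lemma}

\begin{proof}
Let $(t^b)$ be an orthonormal basis of the traceless Hermitian $n\times n$ matrices, and let $J^b$ be the sum of the copies of $t^b$ acting on the first $m$ factors. On the component of highest weight $\lambda$, the Casimir operator $\sum_b(J^b)^2$ equals
$$
\sum_i\Big(\lambda_i-\frac mn\Big)^2+\sum_{i<l}(\lambda_i-\lambda_l)\ \ge\ \frac12(\lambda_1-\lambda_n)^2 .
$$
Under the normalized trace, each $J^b$ is a sum of $m$ independent, bounded and centered variables. The triangle inequality in the normalized Schatten $4$-norm therefore gives $\|\Lambda_m^2\|_4\le2\sum_b\|(J^b)^2\|_4\le Cm$. This is the first claim for $p=8$, and smaller $p$ follow by H\"older's inequality. For~\eqref{eq:Pi}, use $1-\Pi\le\sum_m(\Lambda_m/k)^4$.
\end{proof}

The next lemma compares different paths. It holds for every admissible $\lambda$, hence also on $\cF_N$.

\begin{lemma}[\textbf{Holonomy of a triangle}]\label{lem:tri}\mbox{}\\
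Let $Z^1,Z^2,Z^3$ span a triangle whose sides lie in $\cX_N$, and suppose that two of the vertices differ only in the position of particle $j$. Then
$$
\|U(Z^1,Z^2)U(Z^2,Z^3)-U(Z^1,Z^3)\|\le3\pi\alpha\ \#\big\{l\ne j:\ 0\in\operatorname{conv}(z_j^i-z_l^i,\ i=1,2,3)\big\}.
$$
\end{lemma}

\begin{proof}
For a pair not containing $j$, every value taken by the relative position on the triangle is already taken on a side. Such a pair never collides. A pair $(j,l)$ collides only if $l$ belongs to the above set, and then exactly once, transversally, at an interior point. These points are distinct for distinct $l$. The boundary of the triangle is therefore homotopic to a product of loops, each encircling a single collision. The holonomy of such a loop is conjugate to $\sigma_1^{\pm2}$, and $\|\sigma_1^2-1\|\le3\pi\alpha$ by~\eqref{eq:a}.
\end{proof}

\subsection{Bounds for an isolated pair}

Write $z_j=X+r/2$ and $z_l=X-r/2$. Then
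\begin{equation}\label{eq:rel}
|\nabla_j\Psi|^2+|\nabla_l\Psi|^2=2|\nabla_r\Psi|^2+\tfrac12|\nabla_X\Psi|^2 .
\end{equation}
The same identity holds with $\nabla$ replaced by $D:=\nabla_x+i\nabla_y$.

Freeze $X$ and the other particles, and suppose that none of these lies within distance $R/2$ of $X$. Let $(s,\theta)$ be the polar coordinates of $r$. After transport to a fixed fibre, a section on $0<|r|\le R$ becomes a function with $\psi(s,\theta+\pi)=\sigma^{-1}\psi(s,\theta)$, where $\sigma$ is conjugate to $\sigma_1$. It has an expansion
$$
\psi(s,\theta)=\sum_\nu f_\nu(s)e^{-i\nu\theta},\qquad \nu\in(a+2\Z)\cup(a'+2\Z),
$$
whose terms are orthogonal on $[0,2\pi]$. Every $\nu\ne a$ satisfies $|\nu|\ge1/2$.

\begin{lemma}[\textbf{Two-body bounds}]\label{lem:pair}\mbox{}\\
\textup{(i)} Let $\psi$ be smooth and vanish near $r=0$. For $4a\le t\le1/2$,
$$
\int_{|r|<R}(1-2t)|D\psi|^2+t|\nabla\psi|^2\ \ge\ \frac{4a(1-2t)}{R^2}\int_{|r|<R}|\psi|^2 .
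$$
\textup{(ii)} Let $\psi$ be given on the circle $|r|=R$. Its harmonic extension $\tilde\psi=\sum_\nu(s/R)^{|\nu|}f_\nu(R)e^{-i\nu\theta}$ satisfies
$$
\int_{|r|<R}|\nabla\tilde\psi|^2\le\int_0^{2\pi}\big(a|\psi|^2+2|\partial_\theta\psi|^2\big)d\theta,
$$
$$
\int_{|r|<R}|\tilde\psi|^2\le\frac{R^2}2\int_0^{2\pi}|\psi|^2d\theta,\qquad
\int_{|r|<R}\frac{|\tilde\psi|^2}{|r|^2}\le\frac1{2a}\int_0^{2\pi}|\psi|^2d\theta .
$$
\end{lemma}

\begin{proof}
(i) Up to a phase, $D$ acts on the mode $\nu$ as $f\mapsto f'+\nu f/s$. Let $0<s_0\le R$. Since $s_0^af_a(s_0)=\int_0^{s_0}s^a(f_a'+af_a/s)\,ds$, the Cauchy--Schwarz inequality gives
$$
\int_0^{s_0}\Big|f_a'+\frac asf_a\Big|^2s\,ds\ge2a|f_a(s_0)|^2 .
$$
For the other modes,
$$
t\int_0^{s_0}\Big(|f_\nu'|^2+\frac{\nu^2}{s^2}|f_\nu|^2\Big)s\,ds\ge t|\nu||f_\nu(s_0)|^2\ge2a|f_\nu(s_0)|^2 .
$$
The left side of (i) is thus at least $2a(1-2t)\int_0^{2\pi}|\psi(s_0,\theta)|^2d\theta$. Now average over $s_0$ with the weight $2s_0/R^2$.

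(ii) The energy of the extension is $2\pi\sum_\nu|\nu||f_\nu(R)|^2$, and $|\nu|\le2\nu^2$ for $\nu\ne a$. The other two bounds follow by integrating $s^{2|\nu|}$, using $|\nu|\ge a$.
\end{proof}

For the mode $\nu=a$, the operator $D$ in (i) gives twice as much as the full gradient in (ii). This factor accounts for both halves of the constant in~\eqref{eq:func}.

\subsection{Lower bound for the ground state}

We use Lemma~\ref{lem:pair}(i) in the role of Dyson's lemma for the dilute Bose gas~\cite{Dys,LY}. Crowded regions are treated by a dyadic subdivision, in the spirit of~\cite{LS}.

\begin{proposition}[\textbf{Local lower bound}]\label{pro:low}\mbox{}\\
Let $t=(23a)^{1/5}$. For every $\Psi$ in the form domain and every partition of the unit square into finitely many squares $c$,
$$
\cE[\Psi]\ge4\pi a(1-Ct)\int\sum_{c:\,N_c(Z)\ge1/t}\frac{N_c(Z)^2}{|c|}\,|\Psi(Z)|^2\,dZ .
$$
\end{proposition}

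\begin{proof}
By density we may assume that $\Psi$ is smooth with compact support. The connection is flat, so integration by parts gives $\int|D_j\Psi|^2=\int|\nabla_j\Psi|^2$. Hence
$$
\cE[\Psi]=\sum_j\int w_j,\qquad w_j:=(1-2t)|D_j\Psi|^2+2t|\nabla_j\Psi|^2\ge0 .
$$

\noindent\textbf{Step 1.} Let $p$ given particles range over a square $c$, with $1/t\le p\le23/t$, while the others are frozen outside $c$. We claim that
\begin{equation}\label{eq:cell}
\int_{c^p}\sum_{j=1}^pw_j\ge4\pi a(1-Ct)\frac{p^2}{|c|}\int_{c^p}|\Psi|^2 .
\end{equation}
By scaling we take $|c|=1$. Call a pair \emph{isolated} if $|z_j-z_l|<t$ and its midpoint is at distance more than $2t$ from $\partial c$ and from all other particles. A particle belongs to at most one isolated pair. Let $\cN\le p/2$ be the number of such pairs.

To $w_j-t|\nabla_j\Psi|^2$ we apply~\eqref{eq:rel} and Lemma~\ref{lem:pair}(i) with $R=t$, on the sets where $j$ belongs to an isolated pair. To the remaining part we apply the diamagnetic inequality $|\nabla_j\Psi|\ge|\nabla_j|\Psi||$. With $f=|\Psi|$ this gives
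$$
\int_{c^p}\sum_jw_j\ge\int_{c^p}t|\nabla f|^2+Wf^2,\qquad W:=\frac{8a(1-2t)}{t^2}\,\cN .
$$
We have $0\le W\le92a/t^3=4t^2$. The mean of $W$ over $c^p$ satisfies
$$
\bar W\ge\frac{8a(1-2t)}{t^2}\,\frac{p(p-1)}2\,\pi t^2(1-4t)^2(1-4\pi t^2p)\ge4\pi a(1-Ct)p^2 .
$$
Write $f=\bar f+f^\perp$, where $\bar f$ is the mean of $f$. We use $f^2\ge(1-t)\bar f^2-t^{-1}(f^\perp)^2$ and the Poincar\'e inequality on the cube:
$$
\int_{c^p}t|\nabla f|^2+Wf^2\ge(1-t)\bar W\bar f^2+(\pi^2-4)t\int_{c^p}(f^\perp)^2\ge(1-t)\bar W\int_{c^p}f^2 .
$$
This proves~\eqref{eq:cell}.

\medskip
\noindent\textbf{Step 2.} Given $Z$, start from the partition in the statement and cut into four every square that contains more than $23/t$ particles. Repeat until no such square is left. The procedure stops because the points are distinct. We claim that each square $c$ met along the way, with $N_c\ge1/t$, satisfies
\begin{equation}\label{eq:tree}
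\sum_{c'\subset c\text{ final},\ N_{c'}\ge1/t}\frac{N_{c'}^2}{|c'|}\ge\frac{N_c^2}{|c|} .
\end{equation}
This is trivial if $c$ is final. Otherwise we argue by induction on the number of cuts inside $c$. If all four quarters contain at least $1/t$ particles,~\eqref{eq:tree} follows by Cauchy--Schwarz. If not, at most three of them do, and together these contain at least $\frac{20}{23}N_c$ particles. We conclude because $\frac43(\frac{20}{23})^2>1$.

Prescribing the final partition, and the square in which each particle lies, defines a product set in configuration space. Up to a null set, these product sets form a countable partition. On each of them we apply~\eqref{eq:cell} to every final square with at least $1/t$ particles. Then~\eqref{eq:tree} gives the result.
\end{proof}

\section{Average-field limit}\label{sec:lim}

We now construct a trial state with values in $\cF_N$. In Subsections~\ref{sec:pre}--\ref{sec:ener} we measure lengths so that the density is $\kappa$, and we fix
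\begin{equation}\label{eq:param}
N=\lceil\kappa^{6/5}\rceil,\qquad L=\sqrt{N/\kappa}\sim\kappa^{1/10},\qquad \eps=\kappa^{-7/10},\qquad \delta=\kappa^{-10}.
\end{equation}
Here $L$ is the size of the condensate, $\eps$ is a smearing length, and $\delta$ serves to treat collisions.

\subsection{Preliminaries}\label{sec:pre}\mbox{}

\noindent\textbf{The condensate.} Let $\chi$, $v$ and $A$ be given by Proposition~\ref{pro:cond} for this value of $L$. Set
$$
\varrho(x,y)=\frac{\chi(x)\chi(y)}{L^2},\qquad \varphi=\sqrt\varrho,\qquad \Phi(Z)=\prod_{j=1}^N\varphi(z_j).
$$
Then $\varrho$ is a probability density and $N\varrho\le\kappa$. Let $O(Z)$ be the unitary operator on $(\C^n)^{\otimes N}$ that rearranges the factors by increasing height. The colour part of the condensate is the section
$$
\Theta(Z)=\Pi\,O(Z)\,w(Z),\qquad w(Z)=v(z_1)\otimes\dots\otimes v(z_N).
$$
It satisfies $|\Theta|\le1$. It is discontinuous where two heights coincide, so it has infinite energy. We denote by $\Theta_j(Z)$ the pair of vectors obtained from $\Theta(Z)$ by replacing the factor $v(z_j)$ with the two components of
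$$
\nabla^Av(z_j),\qquad \nabla^A:=(\partial_x,\partial_y-iA).
$$
Clearly $|\Theta_j(Z)|\le|\nabla^Av(z_j)|\le C$.

\medskip
\noindent\textbf{Smearing.} Let $K$ be a probability density which is the square of a smooth function supported in the unit disc, and let $K_\eps=\eps^{-2}K(\cdot/\eps)$. Let $\xi=(\xi_1,\dots,\xi_N)$ have independent components with density $K_\eps$. We define
\begin{equation}\label{eq:Xi}
G(Z,\xi)=U(Z,Z+\xi)\,\Theta(Z+\xi),\qquad \Xi(Z)=\E_\xi\,G(Z,\xi).
\end{equation}
The transport is defined for almost every $\xi$. Thus $\Xi$ is a section, and $|\Xi|\le1$.

\medskip
\noindent\textbf{Neutrality.} If $z=(x,y)$ has density $\varrho_\eps:=\varrho*K_\eps$, then~\eqref{eq:neutral} gives
\begin{equation}\label{eq:mixed}
\E\big[v(z)v(z)^*\,\big|\,y\big]=\frac1n .
\end{equation}
So for independent particles with this density, conditionally on their heights, the averaged colour state is the normalized trace. This will let us apply Lemma~\ref{lem:charge}.

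\subsection{The average field}

The following lemma justifies~\eqref{eq:af} on the scale $\eps$.

\begin{lemma}[\textbf{Moving one particle through the condensate}]\label{lem:move}\mbox{}\\
Fix $j$, a point $z\in\R^2$ and a vector $h=(h_x,h_y)$ with $|h|\le\eps$. Let the points $z_l$, $l\ne j$, be independent with density $\varrho_\eps$. Let $Z'$ and $Z''$ be the configurations in which particle $j$ is at $z$ and at $z+h$, respectively. Then
$$
U(Z',Z'')\Theta(Z'')=\Theta(Z')+h\cdot\Theta_j(Z')+R_j,\qquad \big(\E|R_j|^2\big)^{1/2}\le C\kappa^{-4/5}=C\eps\kappa^{-1/10}.
$$
\end{lemma}

\begin{proof}
Let $I$ be the set of $l\ne j$ whose height lies between those of $z$ and $z+h$. Its cardinality $M$ is binomial with mean at most $N\eps/L\le C\kappa^{2/5}$. Every fixed moment therefore satisfies $\E M^p\le C_p\kappa^{2p/5}$. For $l\in I$, let $\varsigma_l=\sgn h_y$ if $z_l$ lies to the left of the segment $[z,z+h]$, and $\varsigma_l=-\sgn h_y$ otherwise. Let $\Omega_{jl}$ be the transposition of the factors $j$ and $l$, minus $1/n$.

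\medskip
\noindent\textbf{Step 1.} We replace the braid matrices by two-body operators. Let $m_0$ be the number of particles lying below both $z$ and $z+h$. The transport $U(Z',Z'')$ is a word of length $M$ in the $\sigma_m^{\pm1}$ with $m_0<m\le m_0+M$. The same word in the $\tau_m^\pm$ equals
$$
O(Z')\,\mathcal U\,O(Z'')^{-1},\qquad \mathcal U=\prod_{l\in I}e^{-i\pi\alpha\varsigma_l\Omega_{jl}},
$$
with the factors in the order of the crossings. We move $\Pi$ from the right to the left of the word, one letter at a time, and use Lemma~\ref{lem:exp} at each step. For the indices involved we have $\Lambda_{m-1}\le\Lambda_{m_0}+M$, and $\Lambda_{m_0}$ commutes with the unitaries $\tau^\pm_m$. Hence
$$
\big|U(Z',Z'')\Theta(Z'')-\Pi O(Z')\,\mathcal U\,w(Z'')\big|\le CM\,\big|\gamma(\Lambda_{m_0}+M)\,O(Z'')w(Z'')\big| .
$$
The heights determine $M$ and $m_0$, and $\Lambda_{m_0}$ acts only on the $m_0$ lowest particles. By~\eqref{eq:mixed} and Lemma~\ref{lem:charge}, the mean square of the right side, conditionally on the heights, is at most $CM^2\gamma(\sqrt N+M)^2$. Since $\sqrt N\le C\kappa^{3/5}$, the root mean square of this error is at most $C\kappa^{2/5}\kappa^{-7/5}=C\kappa^{-1}$.

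\medskip
\noindent\textbf{Step 2.} We replace the two-body operators by a one-body matrix. In operator norm,
$$
\mathcal U=1-i\pi\alpha\sum_{l\in I}\varsigma_l\Omega_{jl}+O(\alpha^2M^2),
$$
and the error has root mean square $O(\kappa^{-6/5})$. Put $v_j=v(z+h)$ and $v_l=v(z_l)$. On the factors $j$ and $l$,
$$
\Omega_{jl}(v_j\otimes v_l)=\big((v_lv_l^*-1/n)v_j\big)\otimes v_l+v_l\otimes(1-v_lv_l^*)v_j .
$$
The last term has norm at most one, and its $l$-th factor is orthogonal to $v_l$. In $(\C^n)^{\otimes N}$ these terms are therefore mutually orthogonal for different $l$. Their total contribution is at most $\pi\alpha\sqrt M$, with root mean square $O(\kappa^{-4/5})$. Up to the errors listed so far, $\mathcal Uw(Z'')$ is the product vector $w(Z'')$ with $v_j$ replaced by $(1-iY)v_j$, where
$$
Y=\pi\alpha\sum_{l\in I}\varsigma_l\Big(v_lv_l^*-\frac1n\Big).
$$

\medskip
\noindent\textbf{Step 3.} We replace $Y$ by the average field. It is a sum of $N-1$ independent matrices, so
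$$
\E\|Y-\E Y\|^2\le C\alpha^2\,\E M\le C\kappa^{-8/5}.
$$
The mean $\E Y$ is an integral over a horizontal strip of width $|h_y|$. On this strip we use three facts. First, $\alpha(N-1)\varrho_\eps(x',y')=\chi(x')\chi(y')+O(\eps)$, and both sides vanish for $x'$ outside an interval of length $CL$. Second, $\chi$ and $v$ are Lipschitz. Third, the sign $\varsigma$ attached to the point $(x',y')$ is $\sgn(h_y)\sgn(x-x')$ outside a set of area $\eps^2$, where $z=(x,y)$. Comparing with~\eqref{eq:Adef}, we get
$$
\E Y=h_yA(z)+O(L\eps^2),\qquad L\eps^2\le C\kappa^{-13/10}.
$$
Since $A$ and the first two derivatives of $v$ are bounded,
$$
(1-iY)v(z+h)=v(z)+h\cdot\nabla^Av(z)+O\big(\eps^2+\|Y-h_yA(z)\|\big).
$$
Applying $\Pi O(Z')$ and adding up the errors gives the result.
\end{proof}

We can now estimate the smeared section. Define
$$
b_j(Z)=\alpha\sum_{l\ne j}\frac{\one(|z_j-z_l|\le3\eps)}{|z_j-z_l|},\qquad
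\cG=\big\{Z:\ |z_j-z_l|>\delta^2\ \text{for all }j\ne l\big\}.
$$

\begin{proposition}[\textbf{The smeared condensate}]\label{pro:smear}\mbox{}\\
The section $\Xi$ is locally Lipschitz on $\cX_N$, and
\begin{align}
|\nabla_j\Xi|&\le C\eps^{-1}+Cb_j\quad\text{a.e.},\label{eq:crude}\\
\int\Phi^2|\Xi|^2&\ge1-C\kappa^{-1/5},\label{eq:norm}\\
\int_\cG|\nabla_j(\Phi\Xi)|^2&\le2\pi\Big(1-\frac1n\Big)+C\kappa^{-1/10}.\label{eq:bulk}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We differentiate $\Xi$. Let $Z^h$ be obtained from $Z$ by moving $z_j$ to $z_j+h$, where $|h|\le\eps$ and $|h|\le\frac12\min_{l\ne j}|z_j-z_l|$. Then
$$
U(Z,Z^h)\Xi(Z^h)=\int U(Z,Z^h)U(Z^h,\tilde Z)\,\Theta(\tilde Z)\prod_lK_\eps(\tilde z_l-z^h_l)\,d\tilde Z .
$$
We use Lemma~\ref{lem:tri} to replace $U(Z,Z^h)U(Z^h,\tilde Z)$ by $U(Z,\tilde Z)$. Put $r=z_j-z_l$ and $\tilde r=\tilde z_j-\tilde z_l$, so that $\tilde r$ is within $2\eps$ of $r+h$. If $0\in\operatorname{conv}(r,r+h,\tilde r)$, then $|r|\le3\eps$, $|\tilde r|\le4\eps$, and $-\tilde r$ lies in the cone spanned by $r$ and $r+h$. This cone has aperture at most $C|h|/|r|$, and the density of $\tilde r$ is at most $C\eps^{-2}$. The event thus has probability at most $C|h|/|r|$, and the replacement costs at most $C|h|b_j(Z)$.

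After the replacement, $h$ appears only in the smooth kernel $K_\eps$. Hence $\Xi$ is locally Lipschitz and, almost everywhere,
\begin{equation}\label{eq:score}
\nabla_j\Xi(Z)=\E_\xi\big[G(Z,\xi)\,S(\xi_j)\big]+O(b_j),\qquad S:=-\frac{\nabla K_\eps}{K_\eps}.
\end{equation}
We have $\E S(\xi_j)=0$ and $\E|S(\xi_j)|^2\le C\eps^{-2}$, and $\E[\xi_j\otimes S(\xi_j)]$ is the identity matrix. In particular~\eqref{eq:crude} holds.

\medskip
\noindent\textbf{Step 2.} Let $\xi^{(j)}$ be $\xi$ with $\xi_j$ replaced by $0$, and put $Z'=Z+\xi^{(j)}$ and $Z''=Z+\xi$. Let $n_j$ be the number of $l\ne j$ with $|z_j-z_l|\le2\eps$. Lemma~\ref{lem:tri}, applied to the triangle $Z,Z',Z''$, gives
\begin{equation}\label{eq:diff}
G(Z,\xi)-G(Z,\xi^{(j)})=U(Z,Z')\big[\xi_j\cdot\Theta_j(Z')+R_j\big]+O(\alpha n_j),
\end{equation}
where $R_j$ is defined as in Lemma~\ref{lem:move}, with $z=z_j$ and $h=\xi_j$. From now on $Z$ is random with density $\Phi^2$ and independent of $\xi$. Conditionally on $z_j$ and $\xi_j$, the points $z_l+\xi_l$, $l\ne j$, are independent with density $\varrho_\eps$. So that lemma applies.

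\medskip
\noindent\textbf{Step 3.} We prove~\eqref{eq:norm}. By~\eqref{eq:mixed} and~\eqref{eq:Pi},
$$
\E|G|^2=n^{-N}\Tr\Pi\ge1-C\kappa^{-2/5}.
$$
The variance of a Hilbert space valued function of independent variables is subadditive (the Efron--Stein inequality). Together with~\eqref{eq:diff} and $\E n_j^2\le C(\kappa\eps^2+\kappa^2\eps^4)$, this gives
$$
\E|G|^2-\E|\Xi|^2\le\sum_j\E\big|G(Z,\xi)-G(Z,\xi^{(j)})\big|^2\le CN\eps^2\le C\kappa^{-1/5}.
$$

\medskip
\noindent\textbf{Step 4.} We prove~\eqref{eq:bulk}. Since $G(Z,\xi^{(j)})$ does not depend on $\xi_j$, we may subtract it in~\eqref{eq:score} and insert~\eqref{eq:diff}. The configuration $Z'$ does not depend on $\xi_j$ either, so the main term is $\E_\xi[U(Z,Z')\Theta_j(Z')]$. Using $\alpha n_j\le2\eps b_j$, we find
$$
|\nabla_j\Xi|\le|\nabla^Av(z_j)|+C\eps^{-1}\big(\E_\xi|R_j|^2\big)^{1/2}+Cb_j .
$$
Expanding the square of $b_j$ into a diagonal and an off-diagonal part, and using $N\varrho\le\kappa$,
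$$
\E\big[b_j^2\one_\cG\,\big|\,z_j\big]\le C\alpha^2\Big(\kappa\log\frac{3\eps}{\delta^2}+\kappa^2\eps^2\Big)\le C\,\frac{\log\kappa}\kappa .
$$
With Lemma~\ref{lem:move} and Minkowski's inequality at fixed $z_j$, we conclude that
$$
\int_\cG|\nabla_j(\Phi\Xi)|^2\le\int_{\R^2}\Big(|\nabla\varphi|+\varphi\big(|\nabla^Av|+C\kappa^{-1/10}\big)\Big)^2 .
$$
On the inner square of Proposition~\ref{pro:cond} we have $\nabla\varphi=0$ and $|\nabla^Av|^2=2\pi(1-1/n)$. The rest of the support of $\varphi$ has area at most $CL$, and there the integrand is at most $CL^{-2}$. Since $L^{-1}\le\kappa^{-1/10}$, this proves~\eqref{eq:bulk}.
\end{proof}

\subsection{Energy bound}\label{sec:ener}

It remains to modify the state near collisions.

\begin{proposition}[\textbf{Upper bound for a finite system}]\label{pro:up}\mbox{}\\
For $N$ as in~\eqref{eq:param} there is an admissible $\lambda$ such that
$$
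E(N,\lambda)\le4\pi aN^2\big(1+C\kappa^{-1/10}\big).
$$
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first remove the configurations with more than one close pair. Let $d_2(Z)$ be the second smallest of the $N(N-1)/2$ pair distances, and set
$$
\zeta=\min\{1,(d_2/\delta-1)_+\},\qquad \Psi_1=\zeta\,\Phi\,\Xi .
$$
Under the law $\Phi^2$, the event $d_2\le2\delta$ has probability at most $CN^4\delta^4$. The event that some pair distance is at most $2\delta$ has probability at most $CN^2\delta^2$. Since $|\nabla\zeta|\le C/\delta$, Proposition~\ref{pro:smear} gives
\begin{equation}\label{eq:outer}
\int_\cG|\Psi_1|^2\ge1-C\kappa^{-1/5},\qquad
\sum_j\int_\cG|\nabla_j\Psi_1|^2\le N\Big(2\pi\Big(1-\frac1n\Big)+C\kappa^{-1/10}\Big).
\end{equation}

\medskip
\noindent\textbf{Step 2.} For a pair $j<l$ we use the variables $X,r$ of~\eqref{eq:rel}. Let $\cO_{jl}$ be the set of configurations with $|r|\le\delta^2$ such that, when $r$ is set to $0$, all the other pair distances exceed $\delta/2$. These sets are disjoint. We define $\Psi=\Psi_1$ on $\cG$. On $\cO_{jl}$ we let $\Psi$ be the harmonic extension in $r$ of the values of $\Psi_1$ on $|r|=\delta^2$, as in Lemma~\ref{lem:pair}(ii). Elsewhere we set $\Psi=0$.

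The pieces match. Indeed, suppose that $|r|=\delta^2$ and that another pair distance, evaluated at $r=0$, is at most $3\delta/4$. Then $d_2<\delta$, so $\Psi_1$ vanishes nearby.

Near the part of $\cO_{jl}$ where $|r|=\delta^2$, all the other distances exceed $\delta/4$. There~\eqref{eq:crude} yields
$$
|\nabla_i\Psi_1|\le|\nabla_i\Phi|+C\Phi\Big(\frac\alpha{\delta^2}\one_{i\in\{j,l\}}+\frac N\delta\Big).
$$
As $\Psi_1$ is locally Lipschitz, this also controls its tangential derivatives on $|r|=\delta^2$, with $|\nabla\varphi|$ replaced by its upper bound $C/L$ near the support of $\varphi$. By flatness, the harmonic extension commutes with the covariant derivatives in $X$ and in $z_i$, $i\ne j,l$. We apply the first bound of Lemma~\ref{lem:pair}(ii) to $\Psi_1$, and the second bound to these derivatives. At fixed $r$, the integral of $\Phi^2$ over the remaining variables is at most $\|\varrho\|_\infty\le L^{-2}$, and the terms containing $\nabla_i\Phi$ integrate to at most $CL^{-2}$. Since $|\Psi_1|\le\Phi$, formula~\eqref{eq:rel} gives
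$$
\sum_i\int_{\cO_{jl}}|\nabla_i\Psi|^2\le\frac1{L^2}\big(4\pi a+C\alpha^2+CN^3\delta^2\big).
$$
There are fewer than $N^2/2$ pairs, and $N/L^2=\kappa$. The sets $\cO_{jl}$ thus contribute at most
\begin{equation}\label{eq:inner}
N\kappa\,(2\pi a+C\alpha^2)=N\Big(2\pi\Big(1-\frac1n\Big)+C\alpha\Big).
\end{equation}

\medskip
\noindent\textbf{Step 3.} The section $\Psi$ is supported in the interior of $Q^N$, for a square $Q$ of side $L+C$. By the last bound of Lemma~\ref{lem:pair}(ii), $\Psi/|r|$ is square integrable on each $\cO_{jl}$. We may therefore cut $\Psi$ off near the collisions and mollify it, so it belongs to the form domain in $Q$. By~\eqref{eq:outer} and~\eqref{eq:inner},
$$
\frac{\cE[\Psi]}{\int|\Psi|^2}\le4\pi a\kappa N\big(1+C\kappa^{-1/10}\big).
$$
The representation $\cF_N$ is an orthogonal sum of copies of the $\cH_\lambda$, so some component of $\Psi$ obeys the same bound. Rescaling $Q$ to the unit square multiplies the energy by $|Q|\le(N/\kappa)(1+C/L)$.
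\end{proof}

\subsection{Thermodynamic limit}

We need one fact about fusion~\cite{Wen,GW}. Let $\lambda$ and $\lambda'$ be admissible diagrams with $N$ and $N'$ boxes. Then there is an admissible $\lambda''$ with $N+N'$ boxes such that the restriction of $\cH_{\lambda''}$ to $B_N\times B_{N'}$ contains $\cH_\lambda\otimes\cH_{\lambda'}$. Indeed, the multiplicities are the structure constants of the fusion ring of $SU(n)_k$, in which a product of two basis elements is never zero.

\begin{lemma}[\textbf{Gluing}]\label{lem:glue}\mbox{}\\
Let $n\ge2$, $k\ge1$, and let $\lambda$ be admissible with $N\ge1$ boxes. For every sequence of admissible diagrams $\lambda'$ with $N'\to\infty$ boxes,
$$
\limsup_{N'\to\infty}\frac{E(N',\lambda')}{N'^2}\le\frac{E(N,\lambda)}{N^2}.
$$
\end{lemma}

\begin{proof}
Let $J=\lfloor(N'-2nk)/N\rfloor$ and $J'=N'-JN\le N+2nk$. By the above fact there is an admissible $\lambda^*$ with $JN$ boxes such that $\cH_{\lambda^*}$ contains $\cH_\lambda^{\otimes J}$ as a representation of $B_N^J$. Admissibility gives
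$$
\lambda^*_1\le\frac{JN}n+k\le\frac{N'}n-k\le\lambda'_n .
$$
Hence there is an admissible chain from $\lambda^*$ to $\lambda'$: complete $\lambda^*$ to a rectangle with $n$ rows, add full columns until the rows have length $\lambda_n'$, and then add the remaining boxes of $\lambda'$ row by row. By~\eqref{eq:sigma}, the restriction of $\cH_{\lambda'}$ to $B_{JN}$ contains $\cH_{\lambda^*}$.

Divide the unit square into $\lceil\sqrt{J+J'}\rceil^2$ congruent squares. Put $N$ particles in each of $J$ of them, and one particle in each of $J'$ others. This set of unordered configurations is a product of configuration spaces, and its fundamental group is, up to conjugation, the standard subgroup $B_N^J$ of $B_{N'}$. The bundle restricted to it thus contains the tensor product of $J$ bundles with fibre $\cH_\lambda$. Product trial states give
$$
E(N',\lambda')\le\big\lceil\sqrt{J+J'}\,\big\rceil^2\big(JE(N,\lambda)+2\pi^2J'\big),
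$$
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:glue}, the limit exists and equals $\inf_{N,\lambda}E(N,\lambda)/N^2$. Proposition~\ref{pro:up} then gives the upper bound in~\eqref{eq:main}. The lower bound is Proposition~\ref{pro:low} for the partition into a single square, with $N\ge1/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
We apply Proposition~\ref{pro:low} to the given partition. Since $N_c^2\one(N_c\ge1/t)\ge N_c^2-t^{-2}$ and $\sum_cN_c=P\bar N$,
$$
\frac{\cE[\Psi_N]}{N^2}\ge4\pi a(1-Ct)\left(1-\frac1{t^2\bar N^2}+\frac1P\sum_c\int\Big(\frac{N_c}{\bar N}-1\Big)^2|\Psi_N|^2\right).
$$
Here $t\le Ck^{-1/5}$ and $t^{-2}\bar N^{-2}\le Ck^{-1/10}$. We conclude by comparing with the upper bound in~\eqref{eq:main}.
\end{proof}

\appendix

\section{A homogeneous average field}\label{app}

We construct a condensate that saturates~\eqref{eq:func} away from its boundary and is neutral on horizontal lines. The units are such that $\alpha\rho=1$ in the bulk. Up to a gauge transformation, the bulk is a constant non-abelian gauge field of the type considered in~\cite{KRS}.

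\begin{proposition}[\textbf{A screened condensate}]\label{pro:cond}\mbox{}\\
There is $c_0>0$, depending only on $n$, such that for every $L>2c_0$ there are smooth functions $\chi:\R\to[0,1]$ and $v:\R^2\to\C^n$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\int\chi=L$. The function $\chi$ equals $1$ on $[c_0,L-c_0]$ and vanishes outside $[-c_0,L+c_0]$. Both $\chi$ and $\sqrt\chi$ are $C$-Lipschitz.
\item[(ii)] We have $|v|=1$, and the first and second derivatives of $v$ are bounded by $C$. For all $x_0,y\in\R$,
\begin{equation}\label{eq:neutral}
\int_\R\chi(x-x_0)\Big(vv^*-\frac1n\Big)(x,y)\,dx=0 .
\end{equation}
\item[(iii)] The matrix field
\begin{equation}\label{eq:Adef}
A(x,y):=\pi\chi(y)\int_\R\sgn(x-x')\,\chi(x')\Big(vv^*-\frac1n\Big)(x',y)\,dx'
\end{equation}
is bounded by $C$. On the inner square $[c_0,L-c_0]^2$,
$$
|\partial_xv|^2+|(\partial_y-iA)v|^2=2\pi\Big(1-\frac1n\Big).
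$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta_1,\dots,\eta_n$ be the zeros of the Hermite polynomial $H_n$. The equation $H_n''-2xH_n'+2nH_n=0$ gives Stieltjes' relations $\sum_{l\ne p}(\eta_p-\eta_l)^{-1}=\eta_p$. For $\omega_p=\sqrt{2\pi/n}\,\eta_p$ we get
\begin{equation}\label{eq:stieltjes}
\frac{2\pi}n\sum_{l\ne p}\frac1{\omega_p-\omega_l}=\omega_p,\qquad \sum_p\omega_p^2=\pi(n-1).
\end{equation}
The second identity follows from the first by multiplying by $\omega_p$ and summing over $p$.

Let $\vartheta$ be the convolution of a smooth compactly supported probability density with the uniform densities on intervals of lengths $2\pi/|\omega_p-\omega_l|$, for all $p<l$. Choose $c_0$ so that $\vartheta$ is supported in $[-c_0,c_0]$, and set $\chi=\vartheta*\one_{[0,L]}$. Then (i) holds. The bound on $\sqrt\chi$ comes from the inequality $|\chi'|^2\le2\|\chi''\|_\infty\chi$, valid for non-negative functions. Moreover, the Fourier transform of $\chi$ vanishes at $\omega_p-\omega_l$ for all $p\ne l$.

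Define
$$
v_0(x)=n^{-1/2}\big(e^{i\omega_px}\big)_{p=1}^n,\qquad B(x)=2\pi\int_{-\infty}^x\chi(x')\Big(v_0v_0^*-\frac1n\Big)(x')\,dx' .
$$
The matrix $v_0v_0^*-1/n$ has zero diagonal and off-diagonal entries $e^{i(\omega_p-\omega_l)x}/n$, so $v_0$ satisfies~\eqref{eq:neutral}. Let $B_0(x)$ be the Hermitian matrix with zero diagonal and off-diagonal entries
$$
B_0(x)_{pl}=\frac{2\pi}n\,\frac{e^{i(\omega_p-\omega_l)x}}{i(\omega_p-\omega_l)} .
$$
On $[c_0,L-c_0]$ we have $B'=B_0'$. Hence $B=B_0+B_*$ there, where $B_*=B(c_0)-B_0(c_0)$ is a constant Hermitian matrix with $\|B_*\|\le C$. It follows that $B$ is bounded by $C$ on $\R$. We set
$$
v(x,y)=g(y)v_0(x),\qquad g(y)=\exp\Big(iB_*\int_0^y\chi\Big).
$$
Since $g$ is unitary, (ii) holds. By~\eqref{eq:neutral}, $A(x,y)=\chi(y)g(y)B(x)g(y)^*$, which is bounded. On the inner square,
$$
(\partial_y-iA)v=ig(B_*-B)v_0=-igB_0v_0 ,
$$
and~\eqref{eq:stieltjes} gives $(B_0v_0)_p=-i\omega_p(v_0)_p$. Therefore
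$$
|(\partial_y-iA)v|^2=|\partial_xv|^2=\frac1n\sum_p\omega_p^2=\pi\Big(1-\frac1n\Big),
$$
which proves (iii).
\end{proof}

\end{document}
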